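\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oP}{\mathrm{oP}}
\newcommand{\oH}{\mathrm{oH}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The $\oH$ family by monotonicity]{A short construction of the orthorhombic deformations of Schwarz' H surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Triply periodic minimal surfaces}
\subjclass[2020]{Primary 53A10}

\begin{abstract}
Chen and Weber found a 2-parameter family $\oH$ of embedded triply periodic
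minimal surfaces of genus three that contains Schwarz' H surfaces, lies outside
the Meeks family, and has Meeks surfaces on its boundary. We give a short and
elementary proof of their theorem. In a suitable coordinate, the period problem
asks that two measures on an interval have the same barycenter, and one of the
parameters moves these barycenters in opposite directions. This yields
uniqueness along with existence, and shows that the whole family is
parametrized by a triangle, one side of which consists of Meeks surfaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with a family of embedded triply periodic minimal
surfaces (TPMS) of genus three that links two classical examples of H.\ A.\
Schwarz~\cite{schwarz}, the H surface and the P surface.

The Gauss map of a TPMS of genus three has degree two and eight branched
values. We speak of a \emph{Meeks surface} if these form four antipodal pairs,
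as they do in the 5-dimensional family of~\cite{meeks}. The P surface has this
property and the H surfaces do not. Chen and Weber~\cite{cw2} discovered that
one can nevertheless pass from H to P inside the following class.

\medskip

Let $S$ be a minimal disk, properly embedded in a box
$[-A,A]\times[-B,B]\times[-1,1]$, whose boundary is a right-angled octagon
$V_1\cdots V_8$. We call $S$ a \emph{fundamental octagon} if
\begin{itemize}
\item the inversion $\iota$ in the origin preserves $S$ and sends $V_k$ to
$V_{k+4}$;
\item the edges $V_8V_1$ and $V_4V_5$ are the segments
$[-A,A]\times\{0\}\times\{\pm1\}$;
\item $S$ meets the face $x=A$ orthogonally along $V_1V_2$ and $V_3V_4$, and
the face $y=-B$ orthogonally along $V_2V_3$.
\end{itemize}
Reflections in the lateral faces and half-turns about the two segments tile
space with copies of the box, and the copies of $S$ fit together to an embedded
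TPMS. Its quotient by the translations $(\pm2A,0,2)$ and $(0,4B,0)$ consists of
four octagons and has genus three. As in~\cite{cw2}, we write $\cO$ for the set
of these surfaces, and $\oP$ for the subset where $S$ is also symmetric in the
plane $z=0$. The latter is a classical deformation family of the P surface.
Surfaces are considered up to congruence and dilation, with the topology given
by the parameters of their Weierstrass data.

We prove the main theorem of~\cite{cw2} in the following sharper form.

\begin{theorem}\label{thm:main}
The set $\oH:=\cO\setminus\oP$ is a 2-parameter family, continuously
parametrized by the open triangle
\[
\Delta=\{(p,q) : |p|<q<1\}.
\]
It contains Schwarz' H surfaces as a subfamily. A surface in $\cO$ is a Meeks
surface if and only if it lies in $\oP$. The parametrization extends
continuously to the side $\{(-q,q):0<q<1\}$ of $\Delta$, and the 1-parameter
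family of TPMS over this side is exactly $\overline{\oH}\cap\oP$.
\end{theorem}

Here is the idea. The conformal type of the octagon is described by three
numbers $-1<p<q<1$ and $c>0$. Consider the measures
\begin{equation}\label{eq:measures}
\begin{aligned}
d\mu&=\frac{ds}{\sqrt{(1-s^2)(s-p)(s-q)(s^2+c^2)}}
&&\text{on }(-1,p)\cup(q,1),\\
d\nu&=\frac{ds}{\sqrt{(1-s^2)(1-ps)(1-qs)(s^2+c^{-2})}}
&&\text{on }(-1,1),
\end{aligned}
\end{equation}
and their barycenters $M=\int s\,d\mu\big/\int d\mu$ and
$N=\int s\,d\nu\big/\int d\nu$. The period problem turns out to be $M=N$. If
$p+q=0$, both sides vanish, and we obtain $\oP$. If $p+q>0$ and $c$ runs from
$0$ to $\infty$, then $M$ increases from $0$ while $N$ decreases to $0$. So
they agree exactly once.

\medskip

The only earlier proof that we know of is the original one. There the period
problem is solved by an intermediate value argument that compares
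logarithmically divergent periods, embeddedness is obtained by deformation from
known examples, and the intersection with $\oP$ is computed from tables of
elliptic integrals. That argument does not single out one solution, and the
path from H to $\oP$ is found with the help of Traizet's gluing
construction~\cite{traizet}. None of these steps is needed here, and the
continuity and connectedness of the family come from uniqueness.

We use no result of~\cite{cw2}, but we borrow three ideas from it and from its
companion~\cite{cw1}: passing to the quotient by the inversion, the way of
testing the branched values for antipodality, and dividing the period condition
by the factor that accounts for $\oP$. Comparing means by counting sign changes
is a standard device; see~\cite{karlin}. What is new is the choice of the
parameter $c$ and the monotonicity in it.

\medskip

The paper is arranged as follows.

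In Section~\ref{sec:period} we identify $\cO$ with the solution set of $M=N$.
In Section~\ref{sec:gauss} we locate the Meeks surfaces and the H surfaces in
this set.

Section~\ref{sec:exist} contains the monotonicity argument. In
Section~\ref{sec:meeks} we carry it over to the side $p+q=0$, which completes
the proof of Theorem~\ref{thm:main}.

Section~\ref{sec:cw} is a complement. It recovers the existence statement
of~\cite{cw2} in the parameters used there.

\section{Weierstrass Data and the Period Problem}\label{sec:period}

Fix $-1<p<q<1$, $c>0$ and $-1<T<1$. Let $\HH$ be the closed upper half plane,
including $\infty$. Let $D$ be its double cover branched over $ic$, with branch
point $o$ and deck transformation $\iota$. Then $D$ is a closed disk, on which
\[
W=\sqrt{(1-w^2)(w-p)(w-q)(w^2+c^2)}
\]
is single valued. We denote by $v_1,\dots,v_8$ the consecutive points of
$\partial D$ over $q,1,-1,p,q,1,-1,p$, starting so that $W>0$ on $v_1v_2$. Put
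\begin{equation}\label{eq:data}
(\omega_1,\omega_2,\omega_3)=
\Big(i(1-Tw),\ T-w,\ -\sqrt{(1-T^2)(1-w^2)}\Big)\frac{dw}{W},
\end{equation}
where the root is positive on $(-1,1)$, and
\[
F=(x,y,z)=\re\int_o(\omega_1,\omega_2,\omega_3),\qquad V_k=F(v_k).
\]
We use the local coordinate $\sqrt{w-e}$ at a zero $e$ of $W$, and $1/w$ at
infinity. The forms $\omega_j$ are then holomorphic without common zeros, and
their squares add up to zero. So $F$ is a minimal immersion of a right-angled
octagon, and $F\circ\iota=-F$. Its Gauss map
$G=\omega_3/(\omega_1-i\omega_2)$ satisfies
\begin{equation}\label{eq:gauss}
G^2=\Gamma(w):=\frac{1+T}{1-T}\cdot\frac{w-1}{w+1}.
\end{equation}

Following the argument of $W$ along the boundary, we find:
\[
\begin{array}{c|c|c|c|c|c}
\text{edge}&w&W/|W|&\omega_1&\omega_2&\omega_3\\ \hline
v_1v_2,\ v_3v_4&(q,1),\ (-1,p)&1&\text{imaginary}&\text{real}&\text{negative}\\
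v_2v_3&|w|>1&-i\sgn w&\text{real}&\text{imaginary}&\text{negative}\\
v_4v_5&(p,q)&-i&\text{negative}&\text{imaginary}&\text{imaginary}
\end{array}
\]
In particular, substituting $w=1/s$ on $v_2v_3$,
\begin{equation}\label{eq:periods}
y(v_4)-y(v_1)=\int(T-s)\,d\mu,\qquad
x(v_3)-x(v_2)=\frac1c\int(T-s)\,d\nu .
\end{equation}
Both quantities vanish precisely when
\begin{equation}\label{eq:period}
T=M=N.
\end{equation}

\begin{proposition}\label{prop:sufficient}
If \eqref{eq:period} holds, then $F$ is an embedding, and $F(D)$ is a
fundamental octagon up to dilation.
\end{proposition}

\begin{proof}
By the table and \eqref{eq:periods}, the surface meets a single plane $x=A$
orthogonally along $V_1V_2$ and $V_3V_4$, and a plane $y=-B$ orthogonally along
$V_2V_3$. The edge $V_4V_5$ is a segment parallel to the $x$-axis, along which
$x$ decreases from $A$ to $-A$. Thus $A>0$. This segment and its image under
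$\iota$ lie in $y=0$, because $y(v_1)=y(v_4)=y(v_5)=-y(v_1)$. Moreover
\[
B=\int_q^1(s-T)\,d\mu=\int_{-1}^p(T-s)\,d\mu>0,
\]
since at least one of the two integrands is positive throughout.

The harmonic function $x$ equals $\pm A$ on every second edge, and its normal
derivative vanishes on the other edges. By the maximum principle and Hopf's
lemma, $|x|<A$ away from the former edges. Likewise, $y$ equals $0$ or $\pm B$
on every second edge, and $|y|<B$ away from $v_2v_3$ and $v_6v_7$.

The form $\omega_3$ is real of constant sign along $v_1v_2v_3v_4$, imaginary of
constant sign along $v_4v_5$, and odd under $\iota$. Hence $\int_o\omega_3$
maps $\partial D$ bijectively onto the boundary of a rectangle centered at $0$,
and so maps $D$ bijectively onto that rectangle. After a dilation, we therefore
have $z=1$ on $v_8v_1$, $z=-1$ on $v_4v_5$, and $|z|<1$ elsewhere. We also see
that each level set of $z$ is a single arc.

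In the interior of $D$, the value $G^2$ is not real, so the unit normal
$(n_x,n_y,n_z)$ has $n_y\neq0$. The level arcs are tangent to $(-n_y,n_x,0)$,
hence $x$ is strictly monotone along each of them. This proves that $F$ is
injective.
\end{proof}

\begin{proposition}\label{prop:necessary}
Up to congruence and dilation, every fundamental octagon is of the form $F(D)$,
with parameters that satisfy \eqref{eq:period} and $p+q\ge0$.
\end{proposition}

\begin{proof}
Let $S$ be a fundamental octagon with Gauss map $G$ and height differential
$dh$. We have $n_y=0$ on $V_2V_3$ and $V_6V_7$, and $n_x=0$ on the other edges.
These two great circles cut the sphere into four open lunes of area $\pi$, and
the Gauss map covers each lune a constant number of times.

The inversion has a fixed point on the disk $S$, necessarily the origin, and
acts as a half-turn on the tangent plane there. So it preserves the
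orientation, $G\circ\iota=G$, and the four covering numbers are even. The edges
are geodesics, so the total curvature is $-2\pi$ by Gauss--Bonnet. Hence one
lune is covered twice and the others not at all. As $G$ is an open map, it
follows that $G^2$ maps $S/\iota$ conformally onto the upper or the lower half
plane, and hence bijectively on the boundary.

The normal is vertical at $V_2$ and $V_3$, so $G^2$ maps the edge $V_2V_3$ onto
$[0,\infty]$. Composing with a M\"obius transformation, we get a conformal map
$w\colon S/\iota\to\HH$ that sends this edge to the real arc $|w|\ge1$ and the
origin to a point $ic$. The two segments go to an interval
$[p,q]\subset(-1,1)$. Reversing the orientation of $S$ replaces $w$ by
$-\bar w$, and thus $(p,q)$ by $(-q,-p)$, so we may assume $p+q\ge0$. We have
now identified $S$ with $D$. One of $G^{\pm2}$ is a positive multiple of
$(w-1)/(w+1)$, hence equals $\Gamma(w)$ for some $T\in(-1,1)$.

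The quadratic differential $dh^2$ descends to $\HH$ and is real along the
boundary, so it extends to the sphere by reflection. It is holomorphic on $\HH$
except for at most simple poles at the points $e\in\{\pm1,p,q,ic\}$, where
$\sqrt{w-e}$ is a local coordinate of the surface. There are no poles at
$\pm1$, because $dh$ vanishes where the normal is vertical. Therefore
\[
dh^2=\frac{C\,dw^2}{(w-p)(w-q)(w^2+c^2)},
\]
and $C>0$ since $dh$ is real along $V_1V_2$. After a dilation,
$dh^2=\omega_3^2$. The squares of the other two Weierstrass forms
$\frac12(G^{-1}-G)\,dh$ and $\frac i2(G^{-1}+G)\,dh$ depend only on $dh^2$ and
$G^2+G^{-2}$, so these forms are $\pm\omega_1$ and $\pm\omega_2$. Thus $S=F(D)$
up to reflections in the coordinate planes. Both quantities in
\eqref{eq:periods} vanish by the definition of a fundamental octagon.
\end{proof}

\section{Branched Values of the Gauss Map}\label{sec:gauss}

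We first single out the Meeks surfaces.

\begin{theorem}\label{thm:meeks}
For a solution of \eqref{eq:period}, the following are equivalent:
\textup{(a)} the surface is a Meeks surface; \textup{(b)} $p+q=0$;
\textup{(c)} the octagon is symmetric in the plane $z=0$.
\end{theorem}

\begin{proof}
Note that (b) implies $T=0$, since $\mu$ is then even.

By \eqref{eq:gauss}, the Gauss map is branched at the points over $p$, $q$ and
$ic$. The reflections in the lateral faces act by $G\mapsto\pm\bar G$. So the
eight branched values are the square roots of $\Gamma(p)$, $\Gamma(q)$ and
$\Gamma(\pm ic)$. The first two of these numbers are negative and distinct. The
last two are non-real, conjugate, and of modulus $(1+T)/(1-T)$. The antipodal
map keeps the argument of $G^2$ and inverts its modulus. Hence (a) holds if and
only if $T=0$ and $\Gamma(p)\Gamma(q)=1$. For $T=0$ the latter equation reads
$p+q=0$. So (a) and (b) are equivalent.

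Assume (b). Over the ray $w=i\eta$, $\eta>c$, the function $W$ is real, so
$\omega_1,\omega_2$ are real and $\omega_3$ is imaginary. The octagon thus
meets the plane $z=0$ orthogonally along this curve, and by Schwarz reflection
a lift of $w\mapsto-\bar w$ induces the symmetry in (c).

Assume (c). The reflection induces an anticonformal automorphism of $\HH$ that
exchanges $\pm1$, fixes $ic$ and preserves $[p,q]$. The first two properties
force it to be $w\mapsto-\bar w$, and the third then gives (b).
\end{proof}

It is classical that the H surfaces belong to $\cO$ and are not Meeks surfaces.
For completeness, we read this off from their Weierstrass data (see, e.g.,
\cite{kps}). With the 3-fold axis in the $y$-direction, these are
\begin{equation}\label{eq:H}
\big(i(1+g^2),\ -2g,\ g^2-1\big)\frac{dg}{\sqrt{g(g^3-a^3)(1-a^3g^3)}},
\qquad 0<a<1.
\end{equation}

\begin{proposition}\label{prop:H}
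The H surfaces form a continuous curve of solutions of \eqref{eq:period} with
$p+q>0$.
\end{proposition}

\begin{proof}
The function $\xi=2g/(1+g^2)$ maps the upper half of the unit disk onto $\HH$.
There is a unique $T\in(-1,1)$ for which $w=(\xi+T)/(1+T\xi)$ takes an
imaginary value $ic$ at $g=ae^{2\pi i/3}$. Let $p=T$ and $q$ be the values of
$w$ at $g=0$ and $g=a$.

In both \eqref{eq:data} and \eqref{eq:H}, the squares of the three forms are in
the ratio $-1:\xi^2:1-\xi^2$. The square of the third form is in both cases a
positive multiple of $d\xi^2/\prod_e(\xi-\xi(e))$, where $e$ runs through
$0,a,ae^{\pm2\pi i/3}$. For \eqref{eq:H}, this follows from
\[
\xi(g)-\xi(e)=\frac{2(g-e)(1-eg)}{(1+g^2)(1+e^2)} .
\]
So the two sets of data agree up to signs and a dilation.

The second form in \eqref{eq:H} is imaginary on the segments from $0$ to $a$
and to $ae^{2\pi i/3}$, so $y(v_1)=y(v_4)=y(o)=0$. On $g=e^{i\phi}$, the first
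form is $\pm2\cos\phi\,d\phi/|1-a^3e^{3i\phi}|$. The denominator is even and
has period $2\pi/3$, so the integral over $[0,\pi]$ vanishes and
$x(v_2)=x(v_3)$. This proves \eqref{eq:period}.

Finally, $p+q=0$ would give $T=0$ and so $p=q=0$, which is absurd. The
parameters are continuous in $a$, so $p+q$ has a constant sign. We make it
positive by reversing the orientation if necessary.
\end{proof}

\section{Existence and Uniqueness of Non-Trivial Solutions}\label{sec:exist}

It remains to solve $M=N$, since $T$ is then given by \eqref{eq:period}. For
$p+q=0$, every $c$ is a solution. Throughout this section we assume $p+q>0$,
that is, $(p,q)\in\Delta$.

\begin{theorem}\label{thm:exist}
For each $(p,q)\in\Delta$ there is exactly one $c=c(p,q)>0$ with $M=N$.
\end{theorem}

This is immediate from the following proposition.

\begin{proposition}\label{prop:monotone}
For $(p,q)\in\Delta$ we have
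\begin{align}
N&>0,&\partial N/\partial c&<0,&\lim_{c\to\infty}N&=0,\label{eq:N}\\
M&>0,&\partial M/\partial c&>0,&\lim_{c\to0}M&=0.\label{eq:M}
\end{align}
\end{proposition}

The two derivatives are handled in the same way. Let $(\lambda,L,\kappa)$ stand
for either $(\mu,M,c^2)$ or $(\nu,N,c^{-2})$. The measure $\lambda$ depends on
$\kappa$ only through the factor $(s^2+\kappa)^{-1/2}$. Put
\[
\Phi(r)=\int_{-r}^{r}(s-L)\,d\lambda,\qquad\text{so that}\quad\Phi(0)=\Phi(1)=0.
\]
Differentiating $\int(s-L)\,d\lambda=0$ and integrating by parts gives
\[
\frac{\partial L}{\partial\kappa}\int d\lambda
=-\frac12\int\frac{s-L}{s^2+\kappa}\,d\lambda
=-\int_0^1\frac{r\,\Phi(r)}{(r^2+\kappa)^2}\,dr .
\]
So the derivatives have the asserted signs as soon as
\begin{equation}\label{eq:goal}
\Phi\le0\quad\text{and}\quad\Phi\not\equiv0\quad\text{on }[0,1].
\end{equation}

\begin{proof}[Proof of \eqref{eq:N}]
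Let $R(r)$ be the density of $\nu$ at $r$ divided by its density at $-r$. Then
$R(0)=1$, and since $|p|<q$,
\[
(\log R)'=\frac{p}{1-p^2r^2}+\frac{q}{1-q^2r^2}>0 .
\]
So $R>1$ on $(0,1)$, and $N>0$. The derivative $\Phi'(r)$ has the sign of
\[
\frac{r-N}{r+N}\,R(r)-1,
\]
which is negative for $r\le N$ and increasing for $r\ge N$. Thus $\Phi$ first
decreases and then increases, which proves \eqref{eq:goal}.

As $c\to\infty$, the integral $\int|s|\,d\nu$ stays bounded, while
$\int d\nu\to\infty$ because $1/|s|$ is not integrable at $0$. Hence $N\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:M}]
Write $\sigma=(p+q)/2$, $\delta=(q-p)/2$ and $p_+=\max(p,0)$. We begin by
moving the path of integration to the imaginary axis. For $0<\eta<c$, write
$\sqrt{i\eta-p}\,\sqrt{i\eta-q}=\varrho e^{i\vartheta}$, with principal roots
and $0<\vartheta<\pi$, and put
\[
b(\eta)=-\eta\cot\vartheta,\qquad
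d\chi=\frac{\sin\vartheta\,d\eta}{\varrho\sqrt{(1+\eta^2)(c^2-\eta^2)}} .
\]
Since $\arg(i\eta-b)=\vartheta$ is the mean of $\arg(i\eta-p)$ and
$\arg(i\eta-q)$, we have $p<b<q$. From
$\varrho^2e^{2i\vartheta}=pq-\eta^2-i(p+q)\eta$ and
$\cot\vartheta=\sin2\vartheta/(1-\cos2\vartheta)$ we get
\begin{equation}\label{eq:b}
b(\eta)=\frac{(p+q)\,\eta^2}{\varrho^2+\eta^2-pq}.
\end{equation}
Here $\varrho^2=\sqrt{(\eta^2+p^2)(\eta^2+q^2)}>\eta^2+pq$. Altogether,
$p_+<b<\sigma$.

On the upper half plane slit along $[0,ic]$, take the branch
\[
W=\sqrt{1-w^2}\,\sqrt{w-p}\,\sqrt{w-q}\,\sqrt{w^2+c^2},
\]
where the first three roots are principal and the last is asymptotic to $w$. On
the real axis, $W$ is negative on $(0,p_+)$, positive on the rest of
$(-1,p)\cup(q,1)$, and imaginary elsewhere. On the right and left banks of the
slit, $W=\pm\varrho e^{i\vartheta}\sqrt{(1+\eta^2)(c^2-\eta^2)}$. The function
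$(w-M)/W$ is $O(w^{-2})$ at infinity, so its integral over the boundary of the
slit domain vanishes. We take real parts. The real axis contributes
\[
\int(s-M)\,d\mu-2\int_0^{p_+}(s-M)\,d\mu,
\]
where the first term is zero. The slit contributes $-2\int_0^c(b-M)\,d\chi$,
because $\re\big(i(i\eta-M)e^{-i\vartheta}\big)=(b-M)\sin\vartheta$. Therefore
\begin{equation}\label{eq:cauchy}
\int_0^{p_+}(s-M)\,d\mu+\int_0^c(b-M)\,d\chi=0 .
\end{equation}
This exhibits $M$ as a weighted mean of numbers in $(0,\sigma)$, so
\begin{equation}\label{eq:bound}
0<M<\sigma .
\end{equation}

We now verify \eqref{eq:goal}. The first integral in \eqref{eq:cauchy} is at
most $0$. This is evident if $M\ge p_+$, and otherwise it follows from
\eqref{eq:cauchy} and $b>p_+>M$. Its integrand is increasing, and $\mu$ has no
mass in $(p_+,q)$, so $\int_0^r(s-M)\,d\mu\le0$ for all $r\in[0,q]$. Since
$s-M<0$ for $s<0$, we conclude that $\Phi\le0$ on $[0,q]$.

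For $q<r<1$, the derivative $\Phi'(r)$ has the sign of
\[
\frac{r-M}{\sqrt{(r-\sigma)^2-\delta^2}}-\frac{r+M}{\sqrt{(r+\sigma)^2-\delta^2}} .
\]
By \eqref{eq:bound}, this expression becomes smaller when $M$ is replaced by
$\sigma$. It is then still positive, as $u/\sqrt{u^2-\delta^2}$ is decreasing
for $u>\delta$. Hence $\Phi<\Phi(1)=0$ on $[q,1)$, and \eqref{eq:goal} holds.

Finally, let $c\to0$. If $p\ge0$, then $\int|s|\,d\mu$ stays bounded and
$\int d\mu\to\infty$, as for $\nu$. If $p<0$, then \eqref{eq:cauchy} and
\eqref{eq:b} give $M\le\sup b\le(p+q)c^2/|pq|$. In both cases $M\to0$.
\end{proof}

\section{Intersection with the Meeks Locus}\label{sec:meeks}

The barycenters are real analytic in $(p,q,c)$ for $-1<p<q<1$ and $c>0$, as one
sees by mapping each interval of integration affinely onto a fixed one. They
vanish for $p+q=0$. Hence
\[
\tilde M=\frac{M}{p+q}\qquad\text{and}\qquad\tilde N=\frac{N}{p+q}
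\]
are real analytic on the same domain. Let
$\Delta'=\Delta\cup\{(-q,q):0<q<1\}$.

\begin{theorem}\label{thm:edge}
For each $(p,q)\in\Delta'$, the equation $\tilde M=\tilde N$ has exactly one
solution $c(p,q)>0$. This solution is continuous on $\Delta'$.
\end{theorem}

\begin{proof}
Let $p=-q$. We obtain $\tilde M$ by passing to the limit in \eqref{eq:b} and
\eqref{eq:cauchy}, and $\tilde N=\partial N/\partial p$ by differentiating
\eqref{eq:measures} and using that $\nu$ is now even:
\begin{equation}\label{eq:edge}
2\tilde M=\int_0^c\frac{\eta^2\,d\chi}{\eta^2+q^2}\bigg/\int_0^c d\chi,\qquad
2\tilde N=\int\frac{s^2\,d\nu}{1-q^2s^2}\bigg/\int d\nu .
\end{equation}
Both are positive. The first is at most $c^2/q^2$, so it tends to $0$ as
$c\to0$. The second tends to $0$ as $c\to\infty$, since its numerator stays
bounded. By Proposition~\ref{prop:monotone} and continuity, $\tilde M$ is
non-decreasing and $\tilde N$ is non-increasing in $c$. So $\tilde M-\tilde N$
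is non-decreasing and takes both signs. Being analytic, it is strictly
increasing.

The same conclusion holds for $(p,q)\in\Delta$ by
Proposition~\ref{prop:monotone}. So there is a unique zero for every
$(p,q)\in\Delta'$. It depends continuously on $(p,q)$, because the opposite
signs at $c(p,q)\pm\varepsilon$ persist for nearby parameters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:sufficient} and~\ref{prop:necessary}, the surfaces in
$\cO$ are given by the solutions of \eqref{eq:period} with $p+q\ge0$. By
Theorem~\ref{thm:meeks}, those with $p+q=0$ are the $\oP$ surfaces, and they
are precisely the Meeks surfaces in $\cO$. By Theorem~\ref{thm:exist}, the
remaining solutions form the graph of $c(p,q)$ over $\Delta$, with $T=M$. This
graph contains the H family by Proposition~\ref{prop:H}. By
Theorem~\ref{thm:edge} it is continuous, and its limit points with $p+q=0$ are
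exactly
\[
(p,q,c,T)=(-q,\,q,\,c(-q,q),\,0),\qquad 0<q<1 .
\]

No parameter is redundant, because a given surface occurs for only finitely
many $(p,q,c,T)$. Indeed, $x=0$ and $y=0$ are among the finitely many mirror
planes of its set of branched values, and the numbers
$\Gamma(p),\Gamma(q),\Gamma(\pm ic)$ determine $(p,q,c,T)$.
\end{proof}

Moving along a straight segment in $\Delta'$, we recover another result
of~\cite{cw2}.

\begin{corollary}
Every H surface is joined to a Meeks surface by a path of embedded TPMS of
genus three.
\end{corollary}

\begin{remark}
The description of $\overline{\oH}\cap\oP$ by complete elliptic integrals
follows from \eqref{eq:edge}. The substitutions
\[
\frac{\eta^2}{\eta^2+q^2}=\frac{c^2\sin^2\phi}{c^2+q^2},\qquad
\frac{(1-q^2)s^2}{1-q^2s^2}=\cos^2\phi
\]
turn $d\chi$ and $d\nu$ into multiples of $d\phi/\sqrt{1-m\sin^2\phi}$, where
$m$ is, respectively,
\[
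m_1=\frac{(1-q^2)c^2}{c^2+q^2}\qquad\text{and}\qquad m_2=\frac{c^2+q^2}{c^2+1}.
\]
The equation $\tilde M=\tilde N$ becomes
\[
\frac{E(m_1)}{K(m_1)}=\frac{K(m_2)-E(m_2)}{m_2K(m_2)} .
\]
With $q=\alpha/\tau$ and $c=\alpha/2$, this is the equation
of~\cite[Theorem~5.1]{cw2}, where $m_1$ denotes our $1-m_1$.
\end{remark}

\section{Revisiting the Original Parameters}\label{sec:cw}

Chen and Weber use a half plane coordinate $\zeta$ on $S/\iota$ that places the
center at $2i$ and $V_1,\dots,V_4$ at $-\tau<-\alpha<\beta<\tau$. The case
$\alpha=\beta$ is our $p+q=0$. Their existence statement for $\alpha<\beta$
\cite[Theorem~4.1]{cw2} can also be read off from the barycenters.

\begin{proposition}
If $|\alpha|<\beta$, then some $\tau>\beta$ solves the period problem.
\end{proposition}

\begin{proof}
Let $k=\sqrt{(\beta^2+4)/(\alpha^2+4)}>1$. With the orientation reversed, our
coordinate is given by $(1+w)/(1-w)=k(\bar\zeta+\alpha)/(\bar\zeta-\beta)$.
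Thus $c$ does not depend on $\tau$, and
\[
\frac{1+p}{1-p}=k\,\frac{\tau-\alpha}{\tau+\beta},\qquad
\frac{1+q}{1-q}=k\,\frac{\tau+\alpha}{\tau-\beta}.
\]
The product of these two numbers exceeds $1$, so $(p,q)\in\Delta$.

As $\tau\to\beta$, we have $q\to1$, while $p$ has a limit in $(-1,1)$. The mass
of $\nu$ diverges at $s=1$ and nowhere else, so $N\to1$. By \eqref{eq:bound},
eventually $M<N$.

As $\tau\to\infty$, both $p$ and $q$ tend to $s_0=(k-1)/(k+1)>0$. The mass of
$\mu$ diverges at $s_0$ and nowhere else, so $M\to s_0$. The limit of
$(s-s_0)\,d\nu$ is an even measure times $(s-s_0)/(1-s_0s)$. The even part of
this function is $s_0(s^2-1)/(1-s_0^2s^2)<0$, so $\lim N<s_0$, and eventually
$M>N$.

Hence $M=N$ for some $\tau$ in between.
\end{proof}

\begin{remark}
It is conjectured in~\cite{cw2} that this $\tau$ is unique.
Theorem~\ref{thm:exist} gives uniqueness along a different family of curves in
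the parameter space, and we make no claim about that conjecture.
\end{remark}

\end{document}
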